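\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OC}{\mathcal O}
\newcommand{\MC}{\mathcal M}
\newcommand{\LC}{\mathcal L}
\newcommand{\VC}{\mathcal V}
\newcommand{\EC}{\mathcal E}
\newcommand{\GC}{\mathcal G}
\newcommand{\AC}{\mathcal A}
\newcommand{\MG}{\mathfrak M}
\newcommand{\HH}{\mathrm H}
\newcommand{\hdr}[1]{\mathrm H^{#1}_{\mathrm{dR}}}
\newcommand{\hdrc}[1]{\mathrm H^{#1}_{\mathrm{dR},c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JL}{JL}
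\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cind}{\operatorname{c-ind}}

\title{Integral de Rham cohomology of the tame covering of Drinfeld's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Junger proved that the primitive part of the de Rham cohomology of the first Drinfeld covering lies in the middle degree and realizes the Jacquet--Langlands correspondence. We determine exactly when this holds with integral coefficients, in every dimension and over every $p$-adic field. The part attached to a primitive character $\theta$ always has bounded torsion. It is torsion-free if and only if $p$ does not divide an explicit product of linear factors in the $q$-adic digits of $\theta^{1-q}$. In that case it is a finitely generated lattice, and its reduction is compactly induced. Torsion occurs over every field in every dimension at least two.
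\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a finite extension $K$ of $\Q_p$ with uniformizer $\varpi$ and residue field $\F=\F_q$, and an integer $d\ge1$. Put $n=d+1$ and $N=q^n-1$. Drinfeld's space is the complement of the $K$-rational hyperplanes in $\PP^d_K$. Drinfeld \cite{Dr} built over it a tower $(\MC^m_{Dr})_m$ with commuting actions of $G=\GL_n(K)$ and $D^*$, where $D$ is the central division algebra over $K$ of invariant $1/n$.

For $l\ne p$, the $l$-adic cohomology of the tower realizes the local Langlands and Jacquet--Langlands correspondences \cite{Har,HT}, and Wang \cite{Wa1} treated the first level by local methods. The de Rham analogue is proved for $d=1$ in \cite{DLB,CDN1}, and for the first level in all dimensions by Junger \cite{Ju}. The de Rham cohomology of the whole tower has since been identified with that of the Lubin--Tate tower and shown to be admissible \cite{DRC,DN}. These de Rham results all invert $p$. Integral structures have been studied for Drinfeld's space itself \cite{GK1,CDN2}, and by Pan \cite{Pa} for the first covering when $d=1$ and $K=\Q_p$. Here we decide, for all $d$ and $K$, whether Junger's theorem holds integrally and modulo $p$.

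Let $L$ be a finite extension of $\breve K(\varpi^{1/N})$, with uniformizer $\varpi_L$ and residue field $k=\overline\F$. Let $\MG$ be the normalization of Deligne's semistable model in $\MC^1_{Dr,L}/\varpi^\Z$. Its compactly supported logarithmic de Rham cohomology $\hdrc i(\MG)$ is an $\OC_L$-module which gives $\hdrc i(\MC^1_{Dr,L}/\varpi^\Z)$ after inverting $p$ (see \S\ref{ss:model}). Write $G_0=\GL_n(\OC_K)\varpi^\Z$. Let $\theta:\F_{q^n}^*\to\OC_L^*$ be a \emph{primitive} character, meaning that $\theta^{q^r}\neq\theta$ for $0<r<n$. We attach to it the following objects.

\begin{itemize}
\item The $\OC_L$-representation $\rho(\theta)=\ind_{\OC_D^*\varpi^\Z}^{D^*}\theta$, and the modules
\[\HH^i(\theta)=\Hom_{D^*}(\rho(\theta),\hdrc i(\MG)),\qquad \overline\HH{}^i(\theta)=\Hom_{D^*}(\rho(\theta),\hdrc i(\MG_k)).\]
\item The cuspidal $L$-representation $\bar\pi_\theta$ of $\GL_n(\F)$, and $\JL(\rho(\theta))=\cind_{G_0}^G\bar\pi_\theta$.
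\item The digits $g_i\in\{0,\dots,q-1\}$, extended $n$-periodically to $i\in\Z$, defined by
\[\theta^{1-q}=\chi^{g_0+g_1q+\dots+g_dq^d}.\]
Here $\chi$ is the Teichm\"uller lift of an $\F$-embedding $\F_{q^n}\to k$.
\item The positive integer
\[\tau(\theta)=\prod_{i\in\Z/n}\ \prod_{1\le m<r\le d}\,(g_{i+1}+\dots+g_{i+r}+m).\]
\end{itemize}

\begin{theointro}\label{th:main}
Let $\theta$ be a primitive character.
\begin{enumerate}
\item[(a)] A power of $p$ kills $\HH^i(\theta)$ for $i\ne d$, as well as the torsion of $\HH^d(\theta)$. Modulo torsion, $\HH^d(\theta)$ is a $G$-stable lattice in $\JL(\rho(\theta))^{d+1}$, commensurable with the compact induction of a lattice of $\bar\pi_\theta^{\,d+1}$.
\item[(b)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\HH^i(\theta)=0$ for $i\neq d$, and $\HH^d(\theta)$ is torsion-free;
\item[(ii)] $\overline\HH{}^i(\theta)=0$ for $i\ne d$;
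\item[(iii)] $\overline\HH{}^{d-1}(\theta)=\overline\HH{}^{d+1}(\theta)=0$;
\item[(iv)] $p$ does not divide $\tau(\theta)$.
\end{enumerate}
\item[(c)] Under these conditions the lattice $\HH^d(\theta)$ is finitely generated over $\OC_L[G]$. Its reduction is a direct sum of $d+1$ compact inductions from $G_0$ of representations of $\GL_n(\F)$ of dimension $(q-1)(q^2-1)\cdots(q^d-1)$.
\end{enumerate}
\end{theointro}

For $d=1$ the product $\tau(\theta)$ is empty. For $d=2$ it is $(g_0+g_1+1)(g_1+g_2+1)(g_2+g_0+1)$. If $d\ge2$, the character $\chi^{-1}$ has digits $(q-1,0,\dots,0)$ and violates (iv), so the unrestricted integral form of Junger's theorem is false for every $K$. If $p<d$, every primitive character violates (iv).

On the other hand, at most $d(d^2-1)N/p$ of the $N$ characters are primitive and violate (iv). Indeed, there are $d(d^2-1)/2$ factors, each of them omits a digit, and the congruence $\sum g_i\equiv0 \pmod{q-1}$ leaves at most two values for that digit once the others are chosen.

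Let us describe the proof. Each component of Deligne's model is a compactification $Y$, with boundary $E$, of the complement of the rational hyperplanes in $\PP^d_k$. The character $\chi^a$ cuts out of the Deligne--Lusztig covering a line bundle $\LC_a$ on $Y$ with a logarithmic connection. Grosse-Kl\"onne \cite{GK2} introduced these coefficients and computed their cohomology as a virtual representation; the case of curves goes back to Haastert and Jantzen \cite{HJ}. We need the individual cohomology groups, and most of the work lies in the next statement.

\begin{theointro}\label{th:finite}
Let $\theta=\chi^a$ be primitive. If $p\nmid\tau(\theta)$, then $\hdr i(\LC_{aq^j})=0$ for all $j$ and all $i\ne d$. If $p\mid\tau(\theta)$, then $\hdr{d-1}(\LC_{aq^j})$ or $\hdr{d+1}(\LC_{aq^j})$ is nonzero for some $j$.
\end{theointro}

The theorem of Deligne and Illusie \cite{DI} does not apply here. Already for $d=2$ the pair $(Y,E)$ does not lift modulo $p^2$ \cite{La1}, and Kawamata--Viehweg vanishing fails on $Y$ \cite{CT}. Characteristic-free vanishing theorems for such wonderful compactifications are proved in \cite{EFL,Li}. We need one for twisted logarithmic forms, and prove it in \S\ref{ss:van}. The converse is the longer part. We construct classes of degree $d-1$ from boundary divisors, and a combinatorial argument shows that the construction applies to some conjugate of $\theta^{\pm1}$ whenever $p\mid\tau(\theta)$, however small $p$ is.

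The link with the covering is the following decomposition.

\begin{theointro}\label{th:fibre}
For every primitive $\theta=\chi^a$ and every $i$, there is a $G$-equivariant isomorphism
\[\overline\HH{}^i(\theta)\cong\bigoplus_{j=0}^{d}\cind_{G_0}^G\hdr i(\LC_{aq^j}).\]
\end{theointro}

Since $\MG$ is not quasi-compact, Nakayama's lemma does not carry information from $\MG_k$ back to $\MG$. We replace it by the uniform bound of Theorem \ref{th:main}(a), whose proof uses Junger's rational theorem as an input. We do not compute the torsion modules when they are nonzero.

\section{Preliminaries}

\subsection{General conventions}

Varieties are over $k$, and $F$ is the $q$-Frobenius. The fractional part of a real number $x$ is $\{x\}$. Congruences modulo $p$ are taken in $\Z_{(p)}$. We write $M[\theta]$ for the $\theta$-eigenspace of $\F_{q^n}^*$ in $M$; this is an exact functor, since $p\nmid N$. A lattice in an $L$-vector space is a free $\OC_L$-submodule which spans it.

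\subsection{Logarithmic de Rham cohomology}

Let $Y$ be smooth and projective of dimension $d$, with a simple normal crossings divisor $E$. We always write $\Omega^i=\Omega^i_Y$ for the \emph{logarithmic} forms, and we give each stratum its induced boundary. For a line bundle $\LC$ with an integrable logarithmic connection, $\hdr i(\LC)$ is the hypercohomology of $\Omega^\bullet\otimes\LC$. We use three standard facts (see \cite{EV,DI,Ha}).

\begin{enumerate}
\item[(L1)] Let $E'$ be a disjoint union of components of $E$, with local equation $x$, along which the residue is a constant $c$. Contraction with $x\partial_x$ is an $\OC$-linear operator $\iota$ on $(\Omega^\bullet\otimes\LC)|_{E'}$. Its kernel and image are $\Omega^\bullet_{E'}\otimes\LC$, and $\iota\nabla+\nabla\iota=c$. Hence $\hdr*(\LC(-E'))\cong\hdr*(\LC)$ if $c\ne0$.
\item[(L2)] The space $\hdr i(\LC)$ is dual to $\hdr{2d-i}(\LC^{-1}(-E))$.
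\item[(L3)] For the canonical connection on a $p$-th power $\LC^p$, the Cartier operator identifies the $i$-th cohomology sheaf of $\Omega^\bullet\otimes\LC^p$ with $\Omega^i\otimes\LC$, as an abelian sheaf.
\end{enumerate}

\subsection{Derived complete modules}

Derived $p$-complete $\OC_L$-modules are stable under kernels, cokernels and extensions, and each is a quotient of the completion of a free module. The next lemma is a variant of the result of \cite{Bh}.

\begin{lem}\label{lem:baire}
Let $M$ be a derived complete module which is the union of countably many derived complete submodules $M_j$. Then $p^mM\subset M_j$ for some $m$ and $j$.
\end{lem}

\begin{proof}
Choose a surjection $P\to M$ from a completed free module. The preimage of $M_j$ is derived complete, so it is the image of a completed free module $P_j$. The Banach space $P[1/p]$ is the union of the images of the Banach spaces $P_j[1/p]$. One of these images is not meagre. By the open mapping theorem the corresponding map is open, so the image of $P_j$ contains $p^mP$ for some $m$.
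\end{proof}

\section{Reminders on the first covering}

\subsection{Geometry and rational cohomology}

Let $\mathfrak X$ be Deligne's strictly semistable model of $\MC^0_{Dr}/\varpi^\Z$, and let $S$ be its special fibre. The irreducible components of $S$ are indexed by the pairs $(s,j)$, where $s$ is a vertex of the Bruhat--Tits building and $j\in\Z/n$. Let $s_0$ be the standard vertex. The components $(s_0,j)$ represent the $G$-orbits, and each has stabilizer $G_0$. A uniformizer of $D$ permutes them cyclically, and conjugation by it is $x\mapsto x^q$ on $\F^*_{q^n}$. Each component is isomorphic to the variety $Y$ obtained from $\PP^d_k$ by blowing up the rational linear subspaces in order of increasing dimension.

We use the following results from \cite[Th\'eor\`eme 3.5, Lemme 6.3, Th\'eor\`emes 6.1 and 6.9]{Ju}. The description of the reduction is due to Wang \cite{Wa1}.

\begin{theo}\label{th:junger}
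\begin{enumerate}
\item[(1)] Over each connected component of $\MC^0_{Dr}/\varpi^\Z$, the first covering is obtained by extracting an $N$-th root of an invertible function. Over the smooth locus of $S$ in the component $(s_0,0)$, and after extension of scalars to $L$, its reduction is the Deligne--Lusztig covering
\begin{equation}\label{eq:DL}
T^N=(-1)^d\prod_{b\in\F^n\setminus\{0\}}\frac{b_0z_0+\dots+b_dz_d}{z_d},
\end{equation}
equivariantly for $\GL_n(\OC_K)\times\F_{q^n}^*$.
\item[(2)] For $\theta$ primitive, $\hdrc i(\MC^1_{Dr,L}/\varpi^\Z)[\theta]$ is zero for $i\ne d$, and is isomorphic to $\JL(\rho(\theta))^{d+1}$ for $i=d$.
\end{enumerate}
\end{theo}

Depending on conventions, $\F^*_{q^n}$ acts on $T$ through one of the characters $\chi^{\pm q^j}$. Replacing $\chi$ by $\chi^q$ rotates the digits. Replacing it by $\chi^{-1}$ turns $g_i$ into $q-1-g_i$, which exchanges the factors of $\tau(\theta)$ indexed by $m$ and $r-m$, up to sign modulo $p$. So condition (iv) is unaffected, and we assume that the action on $T$ is through $\chi$.

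\subsection{The integral model}\label{ss:model}

The normalization $\MG$ of $\mathfrak X_{\OC_L}$ in the first covering is finite over $\mathfrak X_{\OC_L}$ and carries an action of $G\times D^*$. As the covering is tame, its logarithmic forms $\Omega^i_\MG$ are the pullbacks of the relative logarithmic forms of $\mathfrak X$. They form a complex, described in coordinates in \S\ref{ss:fibre}, which we regard as a complex of sheaves on $S$. Set
\[\hdrc i(\MG)=\varinjlim_Z\HH^i_Z(S,\Omega^\bullet_\MG),\qquad \hdrc i(\MG_k)=\varinjlim_Z\HH^i_Z(S,\Omega^\bullet_\MG/\varpi_L),\]
where $Z$ runs over the quasi-compact closed subsets of $S$.

Cohomology with supports in $Z$ can be computed on a quasi-compact open neighbourhood of $Z$. After inverting $p$, it therefore becomes the de Rham cohomology of the generic fibre relative to the complement of the tube of $Z$. These tubes are cofinal with the quasi-compact open subsets, so
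\[\hdrc i(\MG)[1/p]=\hdrc i(\MC^1_{Dr,L}/\varpi^\Z).\]
By Frobenius reciprocity, $\HH^i(\theta)$ and $\overline\HH{}^i(\theta)$ are the $\theta$-eigenspaces of the two groups above. Since $\Omega^\bullet_\MG$ is flat over $\OC_L$, we have exact sequences
\begin{equation}\label{eq:uct}
0\to\HH^i(\theta)/\varpi_L\to\overline\HH{}^i(\theta)\to\HH^{i+1}(\theta)[\varpi_L]\to0 .
\end{equation}

\section{Cohomology of compactified Deligne--Lusztig varieties}

\subsection{The varieties and their line bundles}

Let $V=\F^n$. The variety $Y=Y(V)$ classifies the complete flags $\VC_1\subset\dots\subset\VC_d\subset\VC_n=V\otimes\OC$ with $F^*\VC_s\subset\VC_{s+1}$, and the blow-down to $\PP^d$ is given by $\VC_1$ (see \cite[\S9]{DL}, \cite{Wa2,La2}). Its boundary is $E=E_1+\dots+E_d$, where $E_s$ is the zero scheme of the map $F^*(\VC_s/\VC_{s-1})\to\VC_{s+1}/\VC_s$. The divisor $E_s$ is the disjoint union of the
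\[E_W=\{\VC_s=W\}=Y(W)\times Y(V/W),\qquad W\subset V,\quad \dim W=s,\]
and it has discrepancy $d-s$ over $\PP^d$. We put $X=Y\setminus E$.

A \emph{weight} is a sum $\lambda=\sum_{s=1}^d\delta_s\omega_s$ with integer \emph{coordinates} $\delta_s$. It defines a line bundle $\OC(\lambda)$ by the rule $\OC(\omega_s)=\det\VC_s^{-1}$, and this bundle is ample if all $\delta_s>0$. Put $\omega_0=\omega_n=0$ and
\[\beta_s=q\omega_s-\omega_{s+1}\quad(0\le s\le d),\qquad\text{so that}\qquad E_s=\beta_s-\beta_{s-1}.\]
If $\dim W=s$, then $\lambda$ restricts on $E_W$ to the weight $\lambda'=(\delta_1,\dots,\delta_{s-1})$ of $Y(W)$ and the weight $\lambda''=(\delta_{s+1},\dots,\delta_d)$ of $Y(V/W)$. In particular, $\beta_t$ restricts to $\beta_t$ on the first factor if $t<s$, and to $\beta_{t-s}$ on the second factor if $t\ge s$.

Modulo the $E_s$ we have $\omega_j\equiv(1+q+\dots+q^{j-1})\omega_1$ for $j\le n$. Hence every weight can be written $\lambda=\sum c_sE_s$ with $c_s\in\frac1N\Z$. With $c_0=c_n=0$, we have
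\begin{equation}\label{eq:delta}
\delta_s=q(c_s-c_{s+1})-(c_{s-1}-c_s).
\end{equation}
As $p\nmid N$, the bundles $\OC(\lambda)$ have unique integrable logarithmic connections $\nabla$, compatible with tensor products, for which the canonical sections of the $\OC(E_s)$ are horizontal. The residue of $\lambda$ along $E_s$ is
\begin{equation}\label{eq:res}
-c_s\equiv-(\delta_1+\dots+\delta_s)\pmod p .
\end{equation}
We write $\hdr i(\lambda)$ for $\hdr i(\OC(\lambda))$.

On $X$, a generator $v$ of $\VC_1$ gives a basis $v,Fv,\dots,F^{s-1}v$ of $\VC_s$. Sections of $\OC(\lambda)$ then become homogeneous functions $f$ of $v$. The canonical section of $\OC(E_s)$ becomes $1$ for $s<d$, and $\Delta=\det(v,\dots,F^dv)$ for $s=d$. It follows that
\[\nabla f=df-\deg(f)\,f\,d\log\Delta .\]
The Pl\"ucker coordinates of $\VC_s$ are sections of $\OC(\omega_s)$. They are Moore determinants, so they are invertible on $X$. We denote by $P_s$ the one formed from the first $s$ coordinates of $V$.

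\subsection{Logarithmic forms}

The pullback of the cotangent bundle of $\PP^d$ is $\EC_1$, where $\EC_j=\VC_1\otimes(V/\VC_j)^\vee$. Inside the sheaf of rational $1$-forms, define
\[\GC_t=\sum_{j=1}^d\EC_j(E_1+\dots+E_{\min(j,t)}),\qquad 0\le t\le d.\]
Let $x_s$ be a local equation of $E_s$, and choose a local basis $\alpha_1,\dots,\alpha_d$ of $\EC_1$ such that $\alpha_j,\dots,\alpha_d$ span $\EC_j$. Then $\GC_t$ has the basis $\alpha_j/(x_1\cdots x_{\min(j,t)})$. Let $\AC_s\subset\GC_d$ be the subbundle spanned by the basis vectors of index $j>s$. This filtration corresponds to the foliations studied by Langer \cite{La2}.

\begin{lem}\label{lem:forms}
We have $\GC_d=\Omega^1$ and $\AC_{j-1}/\AC_j\cong\OC((q-1)\omega_j)$. If $P$ is a Pl\"ucker coordinate of $\VC_j$, then $\nabla P$ is a section of $\AC_{j-1}(\omega_j)$, and its image in $\OC(q\omega_j)$ is $(-1)^{j-1}P^q$.
\end{lem}

\begin{proof}
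The second fundamental form maps $\VC_j\otimes(V/\VC_j)^\vee$ to the regular $1$-forms, and extends the inclusion of $\EC_j$. It kills $F^*\VC_{j-1}\otimes(V/\VC_j)^\vee$, because $F^*\VC_{j-1}$ is horizontal. Its image lies in $\Omega^1(-E_j)$, because $\VC_j$ is locally constant on $E_j$. The map $\VC_1\to\VC_j/F^*\VC_{j-1}$ has divisor $E_1+\dots+E_{j-1}$. Hence $\GC_d\subset\Omega^1$. Both bundles have determinant $(\det\EC_1)(\sum_s(d-s+1)E_s)$, so they are equal.

The quotient $\AC_{j-1}/\AC_j$ is $\OC(\beta_j)\otimes(\VC_{j+1}/\VC_j)^{-1}=\OC((q-1)\omega_j)$. Over $X$, the bundle $\AC_{j-1}$ is the annihilator of the tangent vectors $Fv,\dots,F^{j-1}v$, and the map to the quotient is evaluation on $F^jv$. The derivative of $v\wedge\dots\wedge F^{j-1}v$ along $F^iv$ is $F^iv\wedge Fv\wedge\dots\wedge F^{j-1}v$. This is zero for $1\le i<j$, and equals $(-1)^{j-1}F(v\wedge\dots\wedge F^{j-1}v)$ for $i=j$. Likewise the derivative of $\Delta$ along $F^iv$ is zero for $1\le i\le d$. The last assertion follows.
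\end{proof}

For $0\le s\le d$ put
\[\eta_s=\bigwedge_{j=s+1}^{d}P_j^{-q}\,\nabla P_j .\]
By the lemma, $\eta_s$ is a global generator of $(\det\AC_s)(-(q-1)\sum_{j>s}\omega_j)$. It is closed. If $f$ is a product of Pl\"ucker coordinates of $\VC_{s+1},\dots,\VC_d$, then $\nabla f$ takes values in $\AC_s$, so $f\eta_s$ is also closed.

\begin{lem}\label{lem:middle}
For every weight $\lambda$, the Euler characteristic of $\hdr*(\lambda)$ is $\prod_{i=1}^d(1-q^i)$, and $\hdr d(\lambda)\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:forms}, the global closed logarithmic forms $\nabla P/P$ generate $\Omega^1$. A general linear combination $\zeta$ of them has a finite zero scheme, of length
\[c_d(\Omega^1)=(-1)^d\chi_c(X)=\textstyle\prod_{i=1}^d(q^i-1).\]
The last equality comes from $\#X(\F_{q^m})=\prod_{i=1}^d(q^m-q^i)$. So the Koszul complex $(\Omega^\bullet(\lambda),\zeta\wedge)$ has hypercohomology only in degree $d$, of this dimension.

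The differentials $x\nabla+y\,\zeta\wedge$ are linear over $p$-th powers, so they define a family of complexes of vector bundles after pushforward by Frobenius. The Euler characteristic is constant in $(x,y)$. By semicontinuity at $(0,1)$, the general member has cohomology only in degree $d$. By semicontinuity at $(1,0)$, we get $\dim\hdr d(\lambda)\ge\prod(q^i-1)$.
\end{proof}

\subsection{A vanishing theorem}\label{ss:van}

Call a weight \emph{negative} if $\delta_1<0$ and $\delta_s\le0$ for all $s$. The condition is empty when $d=0$.

\begin{prop}\label{prop:van}
Let $\nu$ be negative, and let $t_1,\dots,t_r\in\{0,\dots,d\}$ with $r\geq0$. Then
\[\HH^j\bigl(Y,\Omega^i(\nu+\beta_{t_1}+\dots+\beta_{t_r})\bigr)=0\qquad\text{for } i+j+r<d .\]
In particular, $\hdr i(\nu)=0$ for $i<d$.
\end{prop}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being empty. If $\dim W=t$, then $\nu+\beta_t$ restricts to a negative weight on both factors of $E_W$. The induction hypothesis and the K\"unneth formula give
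\begin{equation}\label{eq:bdry}
\HH^j\bigl(E_W,(\Omega^{i'}_{Y(W)}\boxtimes\Omega^{i''}_{Y(V/W)})(\nu+\beta_t+\beta_{t_1}+\dots+\beta_{t_r})\bigr)=0\quad\text{if } i'+i''+j+r<d-1 .
\end{equation}

\emph{Step 1: reduction to $r=0$.} Suppose that $t=t_r\ge1$. Replacing $\beta_t$ by $\beta_{t-1}=\beta_t-E_t$ gives a subsheaf, and the quotient is the restriction to $E_t$. The bundle $\Omega^i|_{E_t}$ is an extension of $\Omega^{i-1}_{E_t}$ by $\Omega^i_{E_t}$. By \eqref{eq:bdry}, the quotient has no $\HH^j$ when $i+j+r<d$. Repeating this, we find that
\begin{equation}\label{eq:surj}
\HH^j(\Omega^i(\nu-r\omega_1))\to\HH^j(\Omega^i(\nu+\beta_{t_1}+\dots+\beta_{t_r}))
\end{equation}
is surjective for $i+j+r<d$. Since $\nu-r\omega_1$ is negative, it remains to treat $r=0$.

\emph{Step 2: $i=0$ and $j<d-1$.} Write $\nu=(\nu-q\omega_d)+\beta_d$. By \eqref{eq:surj}, the natural map $\HH^j(\OC(\nu-E))\to\HH^j(\OC(\nu))$ is surjective. The weight $\nu-E=\nu-q\omega_d-\omega_1$ is again negative, so $\HH^j(\OC(\nu-mE))\to\HH^j(\OC(\nu))$ is surjective for every $m$. The divisor $A$ of $P_1\cdots P_d$ is ample, effective and supported on $E$. For $m\gg m'\gg0$ our map factors through $\HH^j(\OC(\nu)(-m'A))$, which is zero by Serre's theorems.

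\emph{Step 3: $i\ge1$ and $i+j<d$.} The Koszul complex on $\PP^d$ gives a right resolution of $\bigwedge^i\GC_0$ by sums of bundles $\OC(-b\omega_1)$ with $b\ge0$. Since $j<d-1$, Step 2 gives $\HH^j((\bigwedge^i\GC_0)(\nu))=0$. We now pass from $\GC_{t-1}$ to $\GC_t$.

Let $f_1,\dots,f_d$ be the local basis of $\GC_t$ described above. Then $\GC_{t-1}$ has the basis $f_1,\dots,f_{t-1},x_tf_t,\dots,x_tf_d$. For $\dim W=t$ we thus have $\GC_t|_{E_W}=\mathcal R\oplus\mathcal S$, where $\mathcal R$ is the image of $\GC_{t-1}$ and
\[\mathcal S=\EC_t(E_1+\dots+E_t)|_{E_W}=\OC(\beta_t)\otimes(V/W)^\vee .\]
The quotient by $\mathcal S$ is obtained from the bundles $\VC_1\otimes(W/\VC_j)^\vee$ by the construction of Lemma \ref{lem:forms}, so $\mathcal R\cong\Omega^1_{Y(W)}$.

The $x_t$-adic filtration of $\bigwedge^i\GC_t/\bigwedge^i\GC_{t-1}$ has as graded pieces sums of the sheaves $\bigwedge^{i-b}\mathcal R\otimes(\bigwedge^b\mathcal S)(-cE_t)$ with $0\le c<b$. Such a sheaf is a sum of copies of
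\[\Omega^{i-b}_{Y(W)}\bigl((b-c)\beta_t+c\beta_{t-1}\bigr).\]
After twisting by $\nu$, it has no $\HH^j$, by \eqref{eq:bdry} with $r=b-1$. Hence $\HH^j(\Omega^i(\nu))=0$.

\emph{Step 4: $i=0$ and $j=d-1$.} We use Frobenius, in the manner of \cite{DI,Ha}. There are injections
\[\HH^{d-1}(\OC(\nu))\hookrightarrow\hdr{d-1}(p\nu)\hookrightarrow\HH^{d-1}(\OC(p\nu)).\]
The first comes from (L3) and Step 3 for $\nu$, the second from Step 3 for $p\nu$. If all coordinates of $\nu$ are $<0$, we iterate and conclude by Serre vanishing.

Otherwise let $t\ge1$ be the first index with $\delta_{t+1}=0$. For large $m$, the weight $\nu_1=p^m\nu+E_t$ is negative, and its first $t+1$ coordinates are $<0$. It is negative on both factors of each component of $E_t$, so $\HH^{d-2}(E_t,\OC(\nu_1))=0$. Therefore $\HH^{d-1}(\OC(p^m\nu))$ injects into $\HH^{d-1}(\OC(\nu_1))$. After finitely many such steps, all coordinates are $<0$.
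\end{proof}

\section{De Rham cohomology modulo $p$ and primitive characters}

\subsection{Restatement of the result}

In this section we prove Theorem \ref{th:finite}. Let $\LC_a$ be the $\chi^a$-eigensheaf of the structure sheaf of the normalization of $Y$ in the covering \eqref{eq:DL}, with the connection induced by $d$. Along $E_s$, the right side of \eqref{eq:DL} has order $q^{n-s}-1$ modulo $N$. Put
\[\gamma_s=\Bigl\{\frac{a(q^{n-s}-1)}N\Bigr\},\qquad \lambda_a=-\sum_{s=1}^d\gamma_sE_s .\]
The character $\theta=\chi^a$ is primitive exactly when all the $\gamma_s$ are nonzero, and we assume this from now on. We will see in \eqref{eq:nu} that $\lambda_a$ is a weight. The $N$-th powers of $\LC_a$ and $\OC(\lambda_a)$ are both horizontally isomorphic to $\OC(-\sum N\gamma_sE_s)$. Since $\mathrm{Pic}(Y)$ is torsion-free and the global units are constant, $\LC_a\cong\OC(\lambda_a)$ as bundles with connection. As $\lambda_{-a}=-\lambda_a-E$, (L2) gives
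\begin{equation}\label{eq:dual}
\hdr i(\lambda_a)^\vee\cong\hdr{2d-i}(\lambda_{-a}).
\end{equation}

For $i\in\Z$ let $u_i=\{a(1-q)q^{d-i}/N\}$, the exponent of $q$ being read modulo $n$. Then
\[0<u_i<1,\qquad qu_i=g_i+u_{i-1}.\]
For $i\le j$ define
\[\ell(i,j)=\sum_{i\le t<j}(1-u_t),\qquad h(i,j)=\sum_{i<t\le j}(1+g_t).\]
We have $\ell(i,j)\equiv h(i,j)\pmod p$. Summing a geometric series gives $\{\ell(s,n)\}=\gamma_s$, and shows that $w=\ell(0,n)$ is a positive integer. Replacing $a$ by $aq$ shifts all indices by one. In particular, $\ell(i,j)\notin\Z$ for $0<j-i<n$. From \eqref{eq:delta} we obtain
\begin{equation}\label{eq:nu}
\nu_a:=-\sum_s\ell(s,n)E_s=\sum_s(g_s+1-q)\omega_s-w\omega_1,\qquad \lambda_a=\nu_a+\sum_s\lfloor\ell(s,n)\rfloor E_s .
\end{equation}
The weight $\nu_a$ is negative. The residue of $\nu_a+\sum m_sE_s$ along $E_s$ is $h(s,n)-m_s$.

Call a pair $(i,j)$ with $0<j-i<n$ \emph{resonant} for $a$ if
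\[h(i,j)\equiv m\pmod p\quad\text{for some integer $m$ with } 1\le m<\ell(i,j).\]
This forces $j-i\ge2$. Put $r=j-i$. Replacing $a$ by $-a$ turns $u_t$ into $1-u_t$ and $g_t$ into $q-1-g_t$. It thus turns $\ell(i,j)$ into $r-\ell(i,j)$, and $h(i,j)$ into $r-h(i,j)$ modulo $p$. So $(i,j)$ is resonant for $a$ or for $-a$ exactly when $h(i,j)$ is congruent to one of $1,\dots,r-1$. Consequently
\[p\mid\tau(\theta)\iff\text{$a$ or $-a$ has a resonant pair.}\]
In view of \eqref{eq:dual}, Theorem \ref{th:finite} follows from the next statement.

\begin{theo}\label{th:res}
\begin{enumerate}
\item[(1)] If $a$ has no resonant pair, then $\hdr i(\lambda_a)=0$ for $i<d$.
\item[(2)] If $\hdr{d-1}(\lambda_b)=0$ for all $b=\pm aq^j$, then $a$ has no resonant pair.
\end{enumerate}
\end{theo}

To prove (1), pass from $\nu_a$ to $\lambda_a$ by adding one divisor $E_s$ at a time. The residues that occur are the $h(s,n)-m$ with $1\le m<\ell(s,n)$, and they are nonzero. By (L1) we have $\hdr*(\lambda_a)=\hdr*(\nu_a)$, and Proposition \ref{prop:van} applies. The rest of the section proves (2).

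\subsection{Non-exact forms of top degree}

The following argument is an analogue in characteristic $p$ of the formula of Cho and Matsumoto \cite{CM} for intersection numbers of logarithmic forms.

\begin{prop}\label{prop:top}
Let $0\le t\le d$, and let $\lambda=\sum\delta_j\omega_j$ satisfy the following conditions:
\begin{itemize}
\item the weight $\nu=\lambda-E_1-\dots-E_t$ is negative;
\item the residues of $\lambda$ along $E_1,\dots,E_t$ are nonzero;
\item $\delta_j\ge1-q$ for all $j$, and $\delta_j\le q-1$ for $j\le t$.
\end{itemize}
Then there is a product $f$ of Pl\"ucker coordinates such that $f\eta_0$ is a section of $\Omega^d(\lambda)$ with nonzero class in $\hdr d(\lambda)$.
\end{prop}

\begin{proof}
For $j\le t$, let $P_j'$ be the Pl\"ucker coordinate of $\VC_j$ with indices $t+2-j,\dots,t+1$. By the third condition we can write
\[\prod_{j\le t}(P_jP_j')^{q-1}=f_1f_2,\]
where $f_1$ and $f_2$ are monomials and $f_1$ has degree $\delta_j+q-1$ in $(P_j,P_j')$. Take $f=f_1\prod_{j>t}P_j^{\delta_j+q-1}$.

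We first move the class of $f\eta_0$ into $\hdr d(\nu)$. Put $\mu_j=\nu+E_1+\dots+E_j$ for $0\le j\le t$. By (L1), these weights all have the same de Rham cohomology. Let $\iota_j$ be restriction to $E_j$ followed by contraction, and let $\partial_j$ be the connecting map attached to $0\to\OC(-E_j)\to\OC\to\OC_{E_j}\to0$. The \emph{leading term} of a class in $\HH^d(\Omega^{\ge i}(\mu_j))$ is its image in $\HH^{d-i}(\Omega^i(\mu_j))$.

Let $i,j\geq1$, and let $x\in\HH^d(\Omega^{\ge i}(\mu_j))$ have leading term $\sigma$. We claim that $x$ has the same de Rham class as some $y\in\HH^d(\Omega^{\ge i-1}(\mu_{j-1}))$ with leading term $\pm c^{-1}\partial_j\iota_j\sigma$, where $c\neq0$ is the residue of $\mu_j$ along $E_j$. Let $\mathcal Q=\Omega^{i-1}_{E_j}(\mu_j)$, and let $\mathcal B$ be its preimage in $\Omega^{i-1}(\mu_j)$. The complex
\[\mathcal K=[\mathcal B\to\Omega^i(\mu_j)\to\Omega^{i+1}(\mu_j)\to\cdots]\]
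contains $\Omega^{\ge i-1}(\mu_{j-1})$, and the quotient is contracted by $c^{-1}\iota_j$. This defines $y$. The maps $\mathrm{id}$ and $c^{-1}\iota_j$ give a morphism from $\mathcal K$ to $[\mathcal B\to\mathcal Q]$, which is a resolution of $\Omega^{i-1}(\mu_{j-1})$. It sends $y$ to its leading term and $x$ to $\pm c^{-1}\partial_j\iota_j\sigma$. This proves the claim.

Applying the claim $t$ times, we represent $[f\eta_0]$ by an element of $\HH^d(\Omega^{\ge d-t}(\nu))$ whose leading term is a nonzero multiple of
\[\xi=\partial_1\iota_1\cdots\partial_t\iota_t(f\eta_0)\in\HH^t(\Omega^{d-t}(\nu)).\]
By Proposition \ref{prop:van}, the map $\HH^d(\Omega^{\ge d-t}(\nu))\to\hdr d(\nu)$ is injective. So it suffices to show that $\xi\ne0$.

Let $Z\cong Y(\F^{t+1})$ be the stratum on which $\VC_{t+1},\dots,\VC_d$ are the standard subspaces. Take the iterated residue of $\xi$ along $Z$, which lies in $\HH^t(Z,\OC(\nu))$. Contractions are $\OC$-linear, so they commute with the connecting maps of the other divisors. This residue is therefore $\pm\partial_1\cdots\partial_t$ applied to the family of full iterated residues $\mathrm{res}_z(f\eta_0)$, where $z$ runs over the rational flags in $Z$.

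Let $\eta_Z$ be the form $\eta_0$ of $Z$. Then $f_2\eta_Z$ is a section of $\Omega^t_Z(-\lambda)$, which is the canonical bundle of $Z$ twisted by $-\nu$. Its Serre pairing with our class is
\[\pm\sum_z\mathrm{res}_z(f\eta_0)\,\mathrm{res}_z(f_2\eta_Z).\]
A flag at which some $P_j$ or $P'_j$ vanishes contributes $0$. At any other flag, \eqref{eq:res} shows that the residue of $\nabla P_j/P_j$ along $E_i$ is $-1$ for $j\le i$ and $0$ for $j>i$. Up to a sign independent of $z$, such a flag contributes $\prod_{j\le t}(P'_j/P_j)(z)^{q-1}=1$.

The sum is thus, up to sign, the number of flags of $\F^{t+1}$ opposite to two given opposite flags. This is the coefficient of $T_{w_0}$ in $T_{w_0}^2$ in the Hecke algebra of $\GL_{t+1}(\F)$, where $w_0$ is the longest permutation. In characteristic $p$ the generators satisfy $T_s^2=-T_s$, so $T_{w_0}^2=\pm T_{w_0}$. The sum is $\pm1$, and $\xi\neq0$.
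\end{proof}

\subsection{Classes of degree $d-1$}

The next construction follows the geometry of Lusztig's quotient of $X$ by a unipotent radical \cite{Lu}.

\begin{prop}\label{prop:low}
Let $1\le s<d$, let $W\subset V$ be spanned by the first $s$ basis vectors, and let $\lambda=\sum\delta_j\omega_j=\sum c_jE_j$. Assume that:
\begin{itemize}
\item $c_j\equiv0\pmod p$ and $-p<c_j\le0$ for $j\le s$;
\item $c_s\ge c_{s+1}$;
\item the weight $\lambda''$ of $Y(V/W)$ satisfies the hypotheses of Proposition \ref{prop:top} for some $t$.
\end{itemize}
Then $\hdr{d-1}(\lambda)\ne0$.
\end{prop}

\begin{proof}
By \eqref{eq:res}, the coordinates $\delta_1,\dots,\delta_s$ are divisible by $p$. For $0\le i<s$, equation \eqref{eq:delta} gives
\[a_i:=\sum_{j=i+1}^sq^{j-i-1}\delta_j=q^{s-i}(c_s-c_{s+1})-(c_i-c_{i+1})>-p.\]
Since $a_i$ is a multiple of $p$, we have $a_i\ge0$.

Consider the coordinate projection $V\to W$. For $j\le s$, let $\mathfrak b_j$ be the ideal of $j\times j$ minors of $\VC_j\to W\otimes\OC$. It is generated by Pl\"ucker coordinates, so it is locally monomial in the equations of $E$. It is the unit ideal near $E_W$. By \cite{KKMS} there is a proper toroidal modification $\widetilde Y\to Y$, with $\widetilde Y$ smooth, which is an isomorphism over $X$ and near $E_W$, and on which each $\mathfrak b_j$ defines a divisor $B_j$. Logarithmic forms on $\widetilde Y$ are pulled back from $Y$, and the derived pushforward of $\OC_{\widetilde Y}$ is $\OC_Y$. So $\hdr*(\lambda)$ may be computed on $\widetilde Y$.

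The projection extends to a morphism $\psi:\widetilde Y\to Y(W)$ which sends $X$ into the complement of the boundary. We have $\psi^*\OC(\omega_j)=\OC(\omega_j)(-B_j)$ for $j\le s$, where $\omega_s=0$ on $Y(W)$. On $E_W$ the map $\psi$ is the first projection.

Because $F^*\VC_j$ is a subbundle of $\VC_{j+1}$, expansion of minors shows that $C_j=B_{j+1}-qB_j$ is effective for $0\le j<s$, with $B_0=0$. Hence $\sum_{j\le s}\delta_jB_j=\sum_{i<s}a_iC_i$ is effective, and we obtain an inclusion
\[\psi^*\OC(\lambda')\subset\OC(\delta_1\omega_1+\dots+\delta_s\omega_s).\]
It is an equality near $E_W$. It is horizontal, being the $p$-th power of a map of line bundles.

Let $f''\eta_0''$ be the form on $Y(V/W)$ given by Proposition \ref{prop:top}. Lift $f''$ to a product $f$ of Pl\"ucker coordinates of $\VC_{s+1},\dots,\VC_d$, by adding the indices $1,\dots,s$ to each factor. The form $f\eta_s$ is a closed global section of $\Omega^{d-s}(\sum_{j>s}\delta_j\omega_j)$. So $\xi\mapsto\psi^*\xi\wedge f\eta_s$ defines a map
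\begin{equation}\label{eq:infl}
\hdr{s-1}(Y(W),\lambda')\to\hdr{d-1}(Y,\lambda).
\end{equation}
Its source is nonzero by Lemma \ref{lem:middle}. We show that it is injective by restricting to $E_W$.

The residue of $\lambda$ along $E_W$ is zero, and the closed form $\zeta=\nabla P_s/P_s$ has residue $-1$ there. So $\Omega^\bullet(\lambda)|_{E_W}$ is the direct sum of the complexes $\Omega^\bullet_{E_W}(\lambda)$ and $\zeta\wedge\Omega^\bullet_{E_W}(\lambda)$. For $j>s$, the weight $\omega_j$ is congruent to $E_j+\dots+E_d$ modulo $p$. Hence the connection on $\OC(\omega_j)$ restricts to the one coming from $Y(V/W)$, and $f\eta_s$ restricts to $f''\eta_0''$. The image of a class $\xi$ under \eqref{eq:infl} thus restricts to $\xi\boxtimes[f''\eta_0'']$ in the first summand. By the K\"unneth formula, this is nonzero if $\xi\neq0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:res}}

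Assume that $\hdr{d-1}(\lambda_b)=0$ for all $b=\pm aq^j$. Call a resonant pair $(i,j)$ \emph{minimal} if no pair $(i',j)$ with $i<i'<j$ is resonant. The following lemma applies to both $a$ and $-a$.

\begin{lem}\label{lem:min}
Every minimal resonant pair $(i,j)$ satisfies $g_{i+1}=0$ and $h(i,j)\equiv1\pmod p$.
\end{lem}

\begin{proof}
After shifting the indices, the pair is $(s,n)$ with $1\le s<d$. For $r\le s$, let $m_r$ be the largest integer less than $\ell(r,n)$ and congruent to $h(r,n)$. Put $m=m_s\ge1$ and
\[\mu=\nu_a+\sum_{r\le s}m_rE_r=\sum_r c_rE_r .\]
By (L1), the choice of the $m_r$ and minimality, we have $\hdr*(\mu)=\hdr*(\lambda_a)$. The weight $\mu$ satisfies the first condition of Proposition \ref{prop:low}, and $c_s-c_{s+1}=m-1+u_s$. Its restriction
\[\mu''=(g_{s+1}+1-q-m,\ g_{s+2}+1-q,\ \dots,\ g_d+1-q)\]
is negative. If $g_{s+1}\ge m$, then Proposition \ref{prop:low} applies with $t=0$, against our assumption. So, for every minimal pair,
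\begin{equation}\label{eq:small}
g_{s+1}<m .
\end{equation}

The integer $m-1-g_{s+1}$ is congruent to $h(s+1,n)$ and is less than $\ell(s+1,n)$. By minimality it cannot be positive. Hence $g_{s+1}=m-1$ and $h(s+1,n)\equiv0$. It remains to exclude $m\ge2$. Suppose that $m\ge2$, and let $t\in\{1,\dots,d-s\}$ be maximal such that $g_{s+r}=0$ for $2\le r\le t$. Then $h(s+r,n)\equiv1-r$ for $1\le r\le t$.

Suppose first that $t<p$, and put $\lambda=\mu+E_{s+1}+\dots+E_{s+t}$. Its residue along $E_{s+r}$ is $-r\ne0$ for $1\le r\le t$, so $\hdr*(\lambda)=\hdr*(\mu)$. For $\lambda$ the difference $c_s-c_{s+1}$ is $m-2+u_s>0$. Moreover
\[\lambda''=\mu''+E_1+\dots+E_t=(1-q,\dots,1-q,\ 1,\ g_{s+t+1}-q,\ g_{s+t+2}+1-q,\ \dots),\]
with the entry $1$ in position $t$. If $s+t<d$, then $g_{s+t+1}\ge1$. So $\lambda''$ satisfies the hypotheses of Proposition \ref{prop:top}, and Proposition \ref{prop:low} gives a contradiction.

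Suppose now that $t\ge p$. Then $h(s+p,n)\equiv1$ and $(s+p,n)$ is not resonant, so $\ell(s+p,n)<1$. It follows that
\[m-1<\ell(s,s+p)<p,\qquad h(s,s+p)=m+p-1 .\]
Thus $(s,s+p)$ is resonant, and the integer attached to it as above is $m-1$. It is minimal, because for $0<r<p$ we have $\ell(s+r,s+p)<p-r=h(s+r,s+p)<p$. Since $g_{s+1}=m-1$, this pair contradicts \eqref{eq:small}.
\end{proof}

Suppose now that $a$ has a resonant pair. Then $n\ge3$ and $w\ge2$, and by Lemma \ref{lem:min} some digit is zero. We will show that any run of zero digits produces a longer one.

\emph{First, $g_t=0$ implies $\ell(t,t+2)>1$.} Otherwise $u_t+u_{t+1}>1$. As $u_t=u_{t-1}/q<1/q$, this forces $g_{t+1}=q-1$, so that $u_{t+1}=(q-1+u_t)/q$. The inequality becomes $(q+1)u_t>1$, that is, $u_{t-1}+u_t>1$. For $-a$, the pair $(t-1,t+1)$ then has $\ell>1$ and $h=q+1$. It is resonant and minimal, while the digit of $-a$ in position $t$ is $q-1\ne0$. This contradicts Lemma \ref{lem:min}.

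Call a pair $(t,v)$ \emph{flat} if
\[0<v-t<d,\qquad g_t=g_{v+1}=0,\qquad h(t,v)\equiv0\pmod p .\]

\emph{Second, a flat pair satisfies $g_{t+1}=0$.} We use induction on $v-t$. We have $h(t,v+1)\equiv1$ and $\ell(t,v+1)\ge\ell(t,t+2)>1$, so $(t,v+1)$ is resonant. Let $(i,v+1)$ be the minimal resonant pair ending at $v+1$, so that $t\le i<v$. Lemma \ref{lem:min} gives $g_{i+1}=0$ and $h(i,v+1)\equiv1$, whence $h(t,i)\equiv0$. Either $i=t$, or $(t,i)$ is a shorter flat pair. In both cases $g_{t+1}=0$.

Not all digits vanish, so we may choose a run $g_{v+1}=\dots=g_{v+R}=0$ of maximal length $R\ge1$. Then
\[h(v-d,v)\equiv w-1,\qquad \ell(v-d,v)=w-1+u_v,\]
so $(v-d,v)$ is resonant. Let $(t-1,v)$ be the minimal resonant pair ending at $v$. By Lemma \ref{lem:min}, the pair $(t,v)$ is flat. By the second assertion and induction on $r$, the pair $(t+r,v+r)$ is flat and $g_{t+r+1}=0$ for $0\le r<R$. Hence $g_t=\dots=g_{t+R}=0$, which contradicts the maximality of $R$. This proves Theorem \ref{th:res}, and with it Theorem \ref{th:finite}. \qed

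\section{Integral de Rham cohomology of the first covering}

Fix a primitive character $\theta=\chi^a$, and write $\mathcal F=\Omega^\bullet_\MG[\theta]$.

\subsection{The special fibre}\label{ss:fibre}

\begin{prop}\label{prop:split}
The complex $\mathcal F/\varpi_L$ is canonically a direct sum of complexes indexed by the irreducible components of $S$. The summand of $(s_0,0)$ is $\Omega^\bullet_Y\otimes\LC_a$.
\end{prop}

\begin{proof}
We work \'etale locally, where $\mathfrak X$ is given by $x_0\cdots x_r=\varpi$ in coordinates $x_0,\dots,x_d$. An invertible function on the generic fibre is a unit times a monomial in $x_0,\dots,x_r$. By Theorem \ref{th:junger}(1), after extracting an $N$-th root of the unit, we may assume that the covering is $T^N=x_0^{b_0}\cdots x_r^{b_r}$. Let $T^{a'}$ be a power of $T$ in the $\theta$-eigenspace.

Let $v_i$ be the valuation of the component $x_i=0$, normalized by $v_i(\varpi)=1$. On this component, the equation of the reduced covering has order $b_j-b_i$ along $x_j=0$. For the component $(s_0,0)$, the class of $a'(b_j-b_i)/N$ modulo $\Z$ is therefore one of the nonzero numbers $\gamma_s$. The group $G\times D^*$ permutes the components transitively, and the conjugates of $\theta$ are primitive. So $a'(b_j-b_i)/N\notin\Z$ for all $i\ne j$.

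A function on the generic fibre is integral exactly when all the $v_i$ are nonnegative on it, and these valuations are monomial. So $\OC_\MG[\theta]$ has a topological basis over $\OC_L\langle x_{r+1},\dots,x_d\rangle$ consisting of the monomials $c\,x_0^{e_0}\cdots x_r^{e_r}T^{a'}$, taken up to scalars and normalized by $\min_iv_i=0$. The normalization is possible because $\varpi^{1/N}\in L$. On such a monomial,
\[v_j-v_i\equiv a'(b_j-b_i)/N\not\equiv0\pmod\Z ,\]
so the minimum is attained for exactly one index $i$.

Modulo $\varpi_L$, the monomials with $v_i=0$ are killed by $x_i$. They span a free module of rank one over $k[x_j:j\ne i]$, generated by the monomial with $v_j=\{a'(b_j-b_i)/N\}$ for $j\neq i$. This module is the $\theta$-eigensheaf of the normalization of the component in the reduced covering. The differential multiplies each monomial by an $\OC_L$-linear combination of the $d\log x_j$, so it preserves the decomposition.

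Each summand is the subsheaf of sections supported on the corresponding component, so these local decompositions glue and descend. Finally, the relative logarithmic forms of $\mathfrak X$ restrict to $\Omega^\bullet_Y$ on a component.
\end{proof}

The components are proper, so $\overline\HH{}^i(\theta)$ is the direct sum of the cohomology groups of these summands. Using a uniformizer of $D$, we see that the $n$ components $(s_0,j)$ contribute the $n$ groups $\hdr i(\LC_{aq^j})$, in some order. They represent the $G$-orbits and have stabilizer $G_0$. This proves Theorem \ref{th:fibre}.

\subsection{A uniform bound for the torsion}

By Theorem \ref{th:junger}(2), we have $\HH^d(\theta)[1/p]=\cind_{G_0}^G\bar\pi_\theta^{\,d+1}$. Compact induction of a stable lattice gives a lattice $\Lambda=\bigoplus_s\Lambda_s$ in this space, where $s$ runs over the vertices of the building.

\begin{prop}\label{prop:bound}
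After multiplying $\Lambda$ by a power of $p$, its inclusion lifts to a map $\Lambda\to\HH^d(\theta)$. A single power of $p$ kills the cokernel of this map and all the $\HH^i(\theta)$ with $i\ne d$.
\end{prop}

\begin{proof}
Take the Godement resolution of $\mathcal F$. For a quasi-compact closed subset $Z\subset S$, let $C_Z$ be its complex of sections supported in $Z$. Let $C=\bigcup_ZC_Z$, so that $\HH^i(C)=\HH^i(\theta)$. The terms of $\mathcal F$ are coherent on a $p$-adic formal scheme, so the $\HH^i(C_Z)$ are derived complete. They vanish for $i>2d+1$.

For a vertex $s$, let $Z_s^R$ be the union of the components $(t,j)$ with $t$ at distance at most $R$ from $s$. For a finite nonempty set $\sigma$ of vertices, let $Z^R_\sigma=\bigcap_{s\in\sigma}Z_s^R$.

By \cite{BH} and Selberg's lemma, $\mathrm{SL}_n(K)$ has a torsion-free discrete cocompact subgroup $\Gamma$. It acts freely on the vertices, with finitely many orbits. After rescaling $\Lambda$, we can lift $\Lambda_s$ to a module of cocycles for one vertex $s$ in each orbit, and then translate by $\Gamma$. We obtain a $\Gamma$-equivariant map $\Lambda[-d]\to C$ which sends $\Lambda_s$ into $C_{Z_s^{R_0}}$ for a fixed $R_0$. Its cone $Q$ is acyclic after inverting $p$. We must show that a power of $p$ kills $\HH^*(Q)$.

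Let $Q_Z\subset Q$ be the cone of $\bigoplus\Lambda_s[-d]\to C_Z$, the sum being over the $s$ with $Z_s^{R_0}\subset Z$. Fix $R\ge R_0$ and $\sigma$. The derived complete module $\HH^*(Q_{Z^R_\sigma})$ is the union, over $m$ and $R'\ge R$, of the kernels of the maps
\begin{equation}\label{eq:kill}
p^m:\HH^*(Q_{Z^R_\sigma})\to\HH^*(Q_{Z^{R'}_\sigma}).
\end{equation}
By Lemma \ref{lem:baire}, one of these maps is zero. There are finitely many $\Gamma$-orbits of sets $\sigma$ with $Z_\sigma^R\ne\emptyset$. So for each $R$ we can choose $m$ and $R'$ such that \eqref{eq:kill} is zero for all $\sigma$.

Since the resolution is flasque, we have $C_{Z\cup Z'}=C_Z+C_{Z'}$ and $C_{Z\cap Z'}=C_Z\cap C_{Z'}$. The \v Cech chain complex formed by the $C_{Z^R_\sigma}$ is therefore a resolution of $C$. The same holds for $Q$, because the sets $\sigma$ for which a given $\Lambda_s$ occurs in $Q_{Z_\sigma^R}$ are the faces of a nonempty simplex. We get spectral sequences
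\[E^1_{b,i}=\bigoplus_{|\sigma|=b+1}\HH^i(Q_{Z^R_\sigma})\Longrightarrow\HH^{i-b}(Q),\]
compatible as $R$ grows. For each $R$ the index $b$ is bounded. So the spectral sequence defines a finite increasing filtration $\mathrm{Fil}^R_b$ of $\HH^*(Q)$, with $\mathrm{Fil}^R_{-1}=0$.

The vanishing of \eqref{eq:kill} gives $p^m\,\mathrm{Fil}^R_b\subset\mathrm{Fil}^{R'}_{b-1}$. Choose $b$ with $\mathrm{Fil}^{R_0}_b=\HH^*(Q)$, and apply this inclusion $b+1$ times, enlarging the radius each time. It follows that a power of $p$ kills $\HH^*(Q)$.
\end{proof}

\subsection{Integral realization of the Jacquet--Langlands correspondence}

\begin{proof}[Proof of Theorem \ref{th:main}]
The image of $\Lambda$ in $\HH^d(\theta)$ meets the torsion trivially. By Proposition \ref{prop:bound}, the torsion is therefore killed by some $p^m$, and the quotient by it lies between $\Lambda$ and $p^{-m}\Lambda$. This quotient is $G$-stable, and it is free because it is a submodule of a free module. This proves (a).

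The equivalence of (ii), (iii) and (iv) follows from Theorems \ref{th:finite} and \ref{th:fibre}. By \eqref{eq:uct}, (i) implies (ii). Conversely, assume (ii). For $i\ne d$, the sequence \eqref{eq:uct} shows that $\HH^i(\theta)$ is $\varpi_L$-divisible, so it vanishes by (a). The same sequence for $i=d-1$ shows that $\HH^d(\theta)$ is torsion-free. This proves (b).

Under these conditions, \eqref{eq:uct} and Theorem \ref{th:fibre} give
\[\HH^d(\theta)/\varpi_L\cong\bigoplus_{j=0}^d\cind_{G_0}^G\hdr d(\LC_{aq^j}).\]
By Lemma \ref{lem:middle}, each inducing representation has dimension $\prod_{i=1}^d(q^i-1)$. The reduction is thus finitely generated over $G$, and hence so is $\HH^d(\theta)/p^m$. Finally, $p^m\HH^d(\theta)$ lies in the finitely generated submodule $\Lambda$. This proves (c).
\end{proof}

\end{document}
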